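\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the thinnest additive complements and bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{additive complements; thin bases; counting function; regular variation.}
\subjclass[2020]{Primary: 11B13, 11B34, 05B10.}

\begin{abstract}
Let $F$ and $G$ be regularly varying of indices $\alpha$ and $1-\alpha$, where $0<\alpha<1$. We prove that additive complements with $A(x)\sim F(x)$ and $B(x)\sim G(x)$ exist if and only if
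$$\liminf_{x\to\infty}\frac{F(x)G(x)}x\ge\frac{\sin\pi\alpha}{\pi\alpha(1-\alpha)}.$$
This answers two problems of Fang and S\'andor. For every $h\ge2$ we also construct a basis of order $h$ with
$$A(x)\sim\frac{(h!\,x)^{1/h}}{\Gamma(1+1/h)},$$
so the classical lower bound for thin bases is attained.
\end{abstract}

\maketitle

\section{Introduction}

For a subset $A$ of $\N=\{0,1,2,\dots\}$, let $A(x)$ count its elements up to $x$. Two infinite sets $A,B\subseteq\N$ are \emph{additive complements} when the number $r(n)$ of solutions of $n=a+b$, $a\in A$, $b\in B$, is positive for every large $n$. Then $A(x)B(x)\ge x-O(1)$, and the basic question is how small the two counting functions can be.

Answering Hanani and Erd\H os (see \cite{Erdos}), Danzer \cite{Danzer} showed that $A(x)B(x)\sim x$ is possible. By a theorem of Narkiewicz \cite{Nark}, one of the two functions is then $x^{o(1)}$. Another line of work \cite{SS,FC} concerns complements for which $A(x)B(x)-x$ does not tend to infinity. These have $r(n)=1$ for all large $n$. Yang and Zhao \cite{YZ} proved that they satisfy $\limsup A(x)B(x)/x\ge4/3$, and van Doorn, Liu and Tang \cite{DLT} obtained the sharp constant $3/2$.

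Much less was known when both sets grow like powers of $x$ and uniqueness is not assumed. Fang and S\'andor \cite{FS} studied
$$SX(A,B)=\limsup_{x\to\infty}\frac{\max\{A(x),B(x)\}}{\sqrt x}.$$
They proved that $SX\ge1.0135$, and that the infimum over complements with $r(n)=1$ for all $n$ is $\sqrt[4]{4.5}=1.456\ldots$. They asked whether $SX\ge\sqrt[4]{4.5}$ always holds. They also asked whether $\limsup A(x)B(x)/x$ can be arbitrarily close to $1$ when both functions exceed a positive power of $x$.

We determine exactly which regular rates of growth can occur. A positive measurable function $F$ is \emph{regularly varying of index $\alpha$} if $F(ux)/F(x)\to u^\alpha$ as $x\to\infty$, for each $u>0$.

\begin{theorem}\label{thm:comp}
Let $0<\alpha<1$, and let $F$ and $G$ be regularly varying of indices $\alpha$ and $1-\alpha$. There are additive complements with $A(x)\sim F(x)$ and $B(x)\sim G(x)$ if and only if
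$$\liminf_{x\to\infty}\frac{F(x)G(x)}x\ge\kappa_\alpha:=\frac{\sin\pi\alpha}{\pi\alpha(1-\alpha)}.$$
\end{theorem}

Since $\kappa_{1/2}=4/\pi$, and $\kappa_\alpha\to1$ as $\alpha\to0$, both questions can now be answered.

\begin{corollary}\label{cor}
The minimum of $SX(A,B)$ over all additive complements is $2/\sqrt\pi=1.128\ldots$. For every $\delta>0$ there are $\alpha>0$ and additive complements with $\lim A(x)B(x)/x\le1+\delta$ and $A(x),B(x)\gg x^\alpha$.
\end{corollary}

The method also works for a single set and any number of summands. A set $A\subseteq\N$ is a \emph{basis of order $h$} if every $n\in\N$ is a sum of $h$ elements of $A$. Raikov \cite{Raikov} and St\"ohr \cite{St37} constructed \emph{thin} bases, that is, bases with $A(x)\ll x^{1/h}$. Cassels \cite{Cassels} obtained $A(x)\sim Cx^{1/h}$, with $C=3\sqrt3$ for $h=2$. Smaller constants, for the upper limit or for the limit, were found in \cite{Hof,Blomer,Schmitt}. In the other direction, a count of sums (see St\"ohr \cite{St55}) gives
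\begin{equation}\label{eq:stohr}
\limsup_{x\to\infty}\frac{A(x)}{x^{1/h}}\ge C_h:=\frac{(h!)^{1/h}}{\Gamma(1+1/h)}.
\end{equation}
To our knowledge the best constant was not known for any $h\ge2$.

\begin{theorem}\label{thm:basis}
Let $h\ge2$. There is a basis of order $h$ with $A(x)\sim Cx^{1/h}$ if and only if $C\ge C_h$. In particular, equality is attained in \eqref{eq:stohr}.
\end{theorem}

Thus there is a basis $a_1<a_2<\cdots$ of order two with $a_n\sim\pi n^2/8$. When $C=C_h$, the mean number of representations, counted without regard to order, is $1$. This is stronger than uniqueness for almost all integers, which Chen \cite{Chen} obtained for $h=2$. Our proofs give no useful rate of convergence.

The set $A\cap[0,N]$ is a basis for $[0,N]$ with $(C_h+o(1))N^{1/h}$ elements. For $h=2$ it is smaller than Kohonen's basis \cite{Koh}, since $8/\pi<294/85$. For large $h$ we must point out a conflict. We have $C_h^h<1.79\,h!$, whereas the preprint \cite{FT} announces the lower bound $(\frac12-\varepsilon)\sqrt{2\pi e}\,h!\,N$ for the $h$-th power of the size of such a basis. That bound is derived from the Berry--Esseen theorem, and we have not examined its proof. For our sets, the sum of $h$ random elements of $A\cap[0,N]$, divided by $N$, approaches the Dickman law and not a normal law.

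The main obstacle is the link between sums and differences used in \cite[Lemma 2.1]{YZ} and in \cite{Ru17}: the equations $b-a=b'-a'$ and $a+b'=a'+b$ are the same. For example, if $A(x)\sim B(x)\sim2\sqrt{x/\pi}$, then differences must coincide often. The coincidences of sums must therefore be confined to a negligible set of pairs. We start from the parabola modulo a prime, familiar from \cite{ET}, which has about twice as many differences as sums; compare also \cite{Ru08}. Sets with prescribed density and a large number of representations were constructed in \cite{CRV}. The form of Lemma \ref{lem:main}, which reduces many representations to one, was suggested in part by the additive randomized encodings of \cite{HIKR,BEGI}.

Section 2 collects the linear algebra and its translation to digits. Section 3 proves the key covering lemma in a cyclic group. Section 4 arranges for this group to be replaced by larger ones as $x$ grows. The theorems are proved in Section 5.

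\section{Preparations}

Fix $h\ge2$. Put $g=2^h$, $H_\ell=\Z/g^\ell\Z$, $\T=\R/\Z$ and $[m]=\{1,\dots,m\}$. An \emph{$h$-set} is a set with $h$ elements. For sets $U_x$ we write $U_\omega=\sum_{x\in\omega}U_x$. For matrices $L_x$ we write $L_\omega$ for the matrices $L_x$, $x\in\omega$, placed side by side. A square integer matrix is \emph{unimodular} if its determinant is $\pm1$.

We identify $H_\ell$ with the integers in $[0,g^\ell)$, that is, with strings of $\ell$ digits in base $g$. A \emph{register} is an interval of digit positions. Given sets of strings on consecutive registers, their \emph{stack} is the set of all concatenations. On a register of length $\ell$, the addition of $h$ numbers reads
\begin{equation}\label{eq:carry}
s+u_1+\dots+u_h=z+g^\ell s',
\end{equation}
where the incoming carry $s$ and the outgoing carry $s'$ lie in $[0,h)$.

Let $m\ge h$. A \emph{frame} is a family $(U_c)_{c\in[m]}$ of subsets of $H_\ell$ with $U_\rho=H_\ell$ for every $h$-set $\rho\subseteq[m]$. Its indices are called \emph{colours}. It has \emph{excess} at most $\varepsilon$ if $|U_c|\le(1+\varepsilon)2^\ell$ for all $c$; then also $|U_c|\ge(1+\varepsilon)^{1-h}2^\ell$. A \emph{mixture} of two families takes the member of each colour from either family. Two frames are \emph{adjacent} if all their mixtures are frames, and a \emph{path} is a sequence of successively adjacent frames. Adding from the lowest register upwards, we see that a stack of frames is a frame, and that stacks of adjacent frames are adjacent.

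The first lemma will dispose of exceptional sets.

\begin{lemma}\label{lem:cheap}
Let $T\subset\Z$ be finite, and let $P$ be the set of subset sums of finitely many distinct powers of $2$. Suppose that $y_1,\dots,y_h\ge1$, $y_1\ge|T|$ and $y_1\cdots y_h\ge|T||P|$. Then $T+P=E_1+\dots+E_h$ with $E_1\subseteq T+P$, $E_2,\dots,E_h\subseteq P$ and $|E_r|\le2y_r$.
\end{lemma}

\begin{proof}
Give $\lceil\log_2y_r\rceil$ of the powers to $E_r$ for $r=2,\dots,h$, as long as they last. Give $T$ and the remaining powers to $E_1$.
\end{proof}

\begin{lemma}\label{lem:subst}
Consider finitely many square matrices over $\Z[t]$ whose determinants have leading coefficient $\pm1$. For every large $f$ there is an integer $f\times f$ matrix whose substitution for $t$ makes all of them unimodular.
\end{lemma}

\begin{proof}
Let $\Delta$ be the product of the determinants, with the sign that makes it monic. Every determinant is a unit modulo $t^{f-\deg\Delta}\Delta-1$. Take the companion matrix of this polynomial.
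\end{proof}

We always take $f$ to be a power of $2$. The substitution turns a constant matrix $L$ into $L\otimes I_f$, which we call a \emph{refinement} of $L$.

\begin{lemma}\label{lem:matrices}
Let $Y$ be a finite set. In each of the following situations, and for every large power of two $d$, there are integer $hd\times d$ matrices $L_y$ $(y\in Y)$ with the stated properties.
\begin{enumerate}[\rm(a)]
\item Let $\omega_1,\omega_2,\omega_3\subseteq Y$ be disjoint sets of size less than $h$. Then $L_\rho$ is unimodular for every $h$-set $\rho$. There are two coordinate functions $\xi_1,\xi_2$ such that $\xi_1L_y=0$ for $y\in\omega_1$, $\xi_2L_y=0$ for $y\in\omega_2$, and $(\xi_1+\xi_2)L_y=0$ for $y\in\omega_3$.
\item Let finitely many subsets $Q\subseteq Y$, called \emph{ports}, be given, each with a map $r_Q:Q\to[h]$ assigning \emph{roles}. There are distinct coordinate functions $\xi_{Q,r}$ $(r\in[h])$ such that, for $y\in Q$ and $v=(v_1,\dots,v_d)$,
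$$\xi_{Q,r}(L_yv)=\begin{cases}v_1&\text{if }r=r_Q(y),\\0&\text{otherwise.}\end{cases}$$
Moreover $L_\rho$ is unimodular whenever the $h$-set $\rho$ lies in exactly one port and its members have distinct roles there.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a general construction. Let $J$ be a finite set of coordinates, and give each $y$ a set $V_y$ of vectors of the form $\e_i$ or $\e_i-\e_{i'}$ with $i,i'\in J$. Take $d_0\ge|J|$. Adjoin some new coordinates and put their unit vectors into every $V_y$. Give each $y$ a matrix with $d_0$ columns of the form $\sum_{v\in V_y}t^{2^\nu}v$, using a different $\nu$ for each choice of $y$, column and $v$.

Suppose that the $V_y$ with $y\in\rho$ together span a coordinate subspace of dimension $hd_0$. Expand the determinant of their $hd_0$ columns in this subspace by multilinearity. Different terms have different degrees. Each coefficient is $0$ or $\pm1$, since incidence matrices of directed graphs are totally unimodular. Some coefficient is nonzero: in a basis drawn from these $V_y$, each $y$ supplies at most $|J|\le d_0$ old vectors, and the new unit vectors can fill the remaining columns. Hence the leading coefficient is $\pm1$.

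For (a), take $J=\{1,2\}$ and $hd_0$ coordinates in all. Start with $V_y=\{\e_2\}$, $\{\e_1\}$, $\{\e_1-\e_2\}$ on $\omega_1,\omega_2,\omega_3$ respectively, and $V_y=\{\e_1,\e_2\}$ elsewhere. No $h$-set lies in a single $\omega_i$, so every $h$-set spans.

For (b), let $J$ consist of the pairs $(Q,r)$, and take $h(d_0+1)$ coordinates in all. Start with $V_y=\{\e_{Q,r}:y\notin Q\}$. Put the extra column $\sum_{Q\ni y}\e_{Q,r_Q(y)}$ in front of the matrix of $y$. Suppose that $\rho$ lies in the single port $Q$ and has distinct roles there. Its sets $V_y$ span the subspace where the $h$ coordinates of $Q$ vanish. On those $h$ coordinates its extra columns form a permutation matrix. So the whole determinant has leading coefficient $\pm1$.

Choose $d_0$ in (a), or $d_0+1$ in (b), to be a power of $2$, and apply Lemma \ref{lem:subst}. Each coordinate becomes a block of $f$ coordinates, and we let $\xi$ be the first one in its block.
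\end{proof}

A \emph{linear frame} is a family $L=(L_c)_{c\in[m]}$ of integer $hd\times d$ matrices, with $d$ a power of $2$, such that $L_\rho$ is unimodular for every $h$-set $\rho$. By Lemma \ref{lem:matrices}(a) with empty $\omega_i$, linear frames exist. For each $m$ we fix one and denote it by $\Lambda$.

\begin{lemma}\label{lem:connect}
Any two linear frames with $m$ colours have refinements that are joined by a finite sequence of linear frames, in which every mixture of two consecutive terms is a linear frame.
\end{lemma}

\begin{proof}
We refine all matrices whenever Lemma \ref{lem:subst} is used. Say that $L$ \emph{suits} $\Theta\in\mathrm{GL}_{hd}(\Z)$ if, for every set $\omega$ of at most $h$ colours, the first $|\omega|d$ rows of $\Theta L_\omega$ form a unimodular matrix. This property survives refinement. The group $\mathrm{GL}_{hd}(\Z)$ is generated by adding one row to another and changing the sign of a row. So it is enough to prove three statements.

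\emph{Every linear frame suits some $\Theta$.} Put $L_{m+1}=\sum_{c\le m}t^cL_c$. If $|\omega|=h-1$, the leading coefficient of $\det(L_\omega,L_{m+1})$ is $\det(L_\omega,L_c)=\pm1$, where $c$ is the largest colour outside $\omega$. Thus the frame extends by one colour. Extend it by $h$ colours and take $\Theta=(L_{m+1},\dots,L_{m+h})^{-1}$.

\emph{If $\Theta'=E\Theta$, where $E$ is a generator or its inverse, then some linear frame suits both.} Fill $hd\times d$ matrices $K_c$ with distinct entries $t^{2^\nu}$. The relevant minors of $K_\omega$ and $EK_\omega$ are nonzero polynomials with coefficients $0,\pm1$. Take $\Theta^{-1}K$.

\emph{If $L$ and $L'$ both suit $\Theta$, they are joined in two steps.} Let $K_c$ consist of the blocks $I_d,t^cI_d,\dots,t^{(h-1)c}I_d$, from top to bottom. Let $\omega,\omega'$ be disjoint with $|\omega|+|\omega'|=h$, and expand $\det(\Theta L_\omega,K_{\omega'})$ along the columns of $K_{\omega'}$. Each nonzero maximal minor of $K_{\omega'}$ is, up to sign, a product of $d$ generalized Vandermonde determinants. The minor on the last $|\omega'|d$ rows has strictly the largest degree, and its leading coefficient is $\pm1$. Its cofactor is $\pm1$ because $L$ suits $\Theta$. The same holds for $L'$, so $\Theta^{-1}K$ serves as the middle term.
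\end{proof}

We now pass from matrices to digits. A \emph{patch} $P$ is given by a vector $o\in\R^{hd}$, an integer $hd\times d$ matrix $L$ and a closed box $\mathcal B\subset\R^d$. We also write $P$ for the set $o+L\mathcal B\subseteq\T^{hd}$. Let $d$ and $\ell\ge d$ be powers of $2$, and put $M=2^{\ell/d}$, so that $M^{hd}=g^\ell$. For $w\in\Z^{hd}$ and $z\in H_\ell$ define
$$\beta(w)=\sum_{i=1}^{hd}w_iM^{i-1},\qquad \iota(z)=\Big(\frac zM,\frac z{M^2},\dots,\frac z{M^{hd}}\Big)\in\T^{hd}.$$
The map $\iota$ is a homomorphism. Put
$$P[\ell]=\Big\{\beta(\lfloor Mo\rfloor+Lk)\bmod g^\ell:\ k\in\Z^d,\ \operatorname{dist}_\infty(k/M,\mathcal B)\le\frac1{d\ell}\Big\}.$$
When $o=0$ and $\mathcal B=[0,1]^d$, we write $L[\ell]$ for this set.

\begin{lemma}\label{lem:disc}
Fix finitely many patches and let $\ell\to\infty$ through powers of $2$.
\begin{enumerate}[\rm(a)]
\item We have $|P[\ell]|\le(\operatorname{vol}\mathcal B+o(1))2^\ell$, and $\iota(P[\ell])$ lies within $o(1)$ of $P$. The points $\iota(z)$, $z\in H_\ell$, become equidistributed in $\T^{hd}$.
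\item Suppose that the matrices of $P_1,\dots,P_h$ together form a unimodular matrix and that $\iota(z)\in P_1+\dots+P_h$. Then $z-s\in P_1[\ell]+\dots+P_h[\ell]$ for $0\le s<h$.
\item Let $(L_1,\dots,L_h)$ be unimodular. For all but $o(g^\ell)$ values of $z$ there is one $s'$ such that \eqref{eq:carry} has a solution with $u_r\in L_r[\ell]$ for every $0\le s<h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w=O(M)$ we have $\iota(\beta(w))=w/M+O(1/M)$. Also $\beta$ maps the integer points of $[0,M)^{hd}$ bijectively onto $H_\ell$. This gives (a).

For (b), lift $\iota(z)$ to $y=\sum_r(o_r+L_rv_r)\in\R^{hd}$ with $v_r\in\mathcal B_r$. Put $y_0=0$ and $w_i=My_i-y_{i-1}$. Then $w$ is an integer vector, $w=My+O(1)$, and $\beta(w)=M^{hd}y_{hd}\equiv z\pmod{g^\ell}$. The equation
$$\sum_r(\lfloor Mo_r\rfloor+L_rk_r)=w-s\e_1$$
has an integer solution, and $k_r=Mv_r+O(1)$. This proves (b).

In (c) use the same solutions. The integer $s+\sum_r\beta(L_rk_r)$ does not depend on $s$. So $s'$ can depend on $s$ only through the numbers $\lfloor\beta(L_rk_r)/g^\ell\rfloor$, which are $O(1)$. Changing $s$ moves $(k_1,\dots,k_h)$ by $O(1)$. These numbers therefore stay the same unless this vector lies within $O(1)$ of one of $O(1)$ hyperplanes. That excludes $O(M^{hd-1})$ values of $z$.
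\end{proof}

By (b), $L[\ell]=(L_c[\ell])_c$ is a frame when $L$ is a linear frame and $\ell$ is large. Counting the vectors $k$ shows that its excess is at most $4/\ell$. We call $\Lambda[\ell]$ the \emph{standard frame}.

\begin{lemma}\label{lem:path}
Let $\ell$ be a power of $2$, large in terms of the linear frames involved.
\begin{enumerate}[\rm(a)]
\item If $L,L'$ are linear frames with $m$ colours, then $L[\ell]$ and $L'[\ell]$ are joined by a path of length $O_{L,L'}(1)$ and excess at most $4/\ell$.
\item The stack of two copies of $\Lambda[\ell]$ is joined to $\Lambda[2\ell]$ by a path of length $O_m(1)$ and excess at most $9/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Combining the coordinates of $k$ in groups of $f$ shows that $(L_c\otimes I_f)[\ell]\subseteq L_c[\ell]$ for large $\ell$. So (a) follows from Lemmas \ref{lem:connect} and \ref{lem:disc}(b).

For (b), let $U_c\subseteq H_{2\ell}$ consist of the residues of $\beta(\Lambda_ck)+g^\ell\beta(\Lambda_ck')$, with $k,k'$ as in the definition of $\Lambda_c[\ell]$. Above each string of $\Lambda_c[\ell]$ on the lower half, it contains a translate of $\Lambda_c[\ell]$ on the upper half. Hence $(U_c)$ is adjacent to the stack. It also contains $(\Lambda_c\oplus\Lambda_c)[2\ell]$, so it is adjacent to $(\Lambda\oplus\Lambda)[2\ell]$. Now apply (a).
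\end{proof}

\section{A covering lemma}

Let $N$ be a linear frame with $m$ colours. A family $(U_y)_{y\in Y}$ in $H_\ell$ is \emph{anchored at $N$} if, on putting $U_c=N_c[\ell]$, we have $U_\rho=H_\ell$ for every $h$-set $\rho\subseteq Y\sqcup[m]$ that meets $[m]$. Translating the sets $U_y$ preserves this property. We first construct sets with large sums and small differences.

\begin{lemma}\label{lem:thin}
Let $Y$ be finite, $m\ge h$ and $\eta>0$. There is a linear frame $N$ such that, for every large power of two $\ell$, there are sets $U_y\subseteq H_\ell$ of size at most $(1+\eta)2^\ell$, anchored at $N$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $|U_\rho|\ge(1-\eta)g^\ell$ for every $h$-set $\rho\subseteq Y$.
\item $|U_{\omega_1}-U_{\omega_2}|\le\eta g^\ell$ whenever $\omega_1,\omega_2\subseteq Y$ are disjoint and nonempty and $|\omega_1|+|\omega_2|=h$.
\item If $\omega_1,\omega_2,\omega_3\subseteq Y$ are disjoint and of size less than $h$, then there are at most $\eta g^{2\ell}$ pairs $(u_1-u_3,u_2-u_3)$ with $u_i\in U_{\omega_i}$.
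\end{enumerate}
\end{lemma}

\begin{proof}
We work in a product of tori. In each factor, every $y\in Y\sqcup[m]$ receives a union $P_y$ of patches with a common matrix $L_y$ and with boxes of total volume $1$. Every $L_\rho$ will be unimodular. Unless stated otherwise, $P_y=L_y[0,1]^d$.

For each triple in (iii), take a factor from Lemma \ref{lem:matrices}(a). Here every $P_\rho$ is the whole torus. For $u_i\in P_{\omega_i}$ we have $\xi_1(u_1-u_3)+\xi_2(u_2-u_3)=0$, so the pairs lie in a closed set of measure zero.

For a pair in (ii), put $\omega=\omega_1\cup\omega_2$ and choose $a\in\omega_1$, $a'\in\omega_2$. Apply Lemma \ref{lem:matrices}(b) with every $h$-set as a port with distinct roles. Let $a,a'$ have roles $1,2$ in $\omega$, and put $\pi=(\xi_{\omega,1},\xi_{\omega,2})$. Let $p$ be an odd prime. Cut the boxes of $a$ and $a'$ into the slices $i/p\le v_1\le(i+1)/p$, $0\le i<p$. Translate the corresponding patches, in the two coordinates of $\pi$ only, so that their images under $\pi$ are respectively
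$$\tfrac1p\big((i,i^2)+[0,1]\times\{0\}\big)\quad\text{and}\quad\tfrac1p\big((-i,-i^2)+\{0\}\times[0,1]\big).$$

If $\rho\ne\omega$, then $P_\rho$ is the whole torus. Indeed, the coordinates $\xi_{\rho,r}$ of a point determine the slices and hence the translations. These do not affect $\xi_{\rho,r}$, and we can then invert $L_\rho$. Similarly, $P_\omega$ is the inverse image under $\pi$ of the squares
$$\tfrac1p\big((i-i',i^2-i'^2)+[0,1]^2\big).$$
It therefore contains every point with $\xi_{\omega,1}\notin[0,1/p]$. On the other hand, $\pi(P_{\omega_1}-P_{\omega_2})$ lies in the squares of side $1/p$ attached to the points $(i+i',i^2+i'^2)/p$. There are at most $p(p+1)/2$ of these, so $P_{\omega_1}-P_{\omega_2}$ has measure at most $2/3$.

Take $n$ such factors for each pair, where $(2/3)^n<\eta/2$. Repeat factors so that their total number $T$ is a power of $2$, use the same $d$ throughout, and take $p>2T/\eta$. In the product, $P_\rho$ is everything when $\rho$ meets $[m]$. Otherwise its complement lies in a closed set of measure less than $\eta/2$. Let $N$ consist of the matrices of the colours $c\in[m]$, and apply Lemma \ref{lem:disc}(a),(b).
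\end{proof}

Let $X$ be a finite set coloured with $m\ge h$ colours, all of which occur. An $h$-set is \emph{rainbow} if its colours are distinct. Let $k\ge1$. An \emph{instruction} for a rainbow set $\rho$ consists of a bijection $r_\rho:\rho\to[h]$ and a map $\lambda_\rho:\rho\to\{0,\dots,k-1\}$.

The next lemma divides a cyclic group into $k^h$ classes. Each sumset $W_\rho$ covers the class named in its instruction, although the sets $W_x$ are barely large enough. The instructions for different $\rho$ may be unrelated.

\begin{lemma}\label{lem:main}
Let an instruction be given for every rainbow set in $X$, and let $\varepsilon>0$. For every large power of two $\ell$ there are sets $W_x\subseteq U_x\subseteq H_\ell$ $(x\in X)$ and maps $\gamma_1,\dots,\gamma_h:H_\ell\to\{0,\dots,k-1\}$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $|U_x|\le(1+\varepsilon)2^\ell$ and $|W_x|\le(1+\varepsilon)2^\ell/k$.
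\item For every rainbow $\rho$, every $z\in H_\ell$ and every $0\le s<h$, there are $u_x\in U_x$ with $s+\sum_{x\in\rho}u_x=z+g^\ell s'$. Here $s'$ depends only on $z$, $s$ and the colours of $\rho$, and
$$u_x\in W_x\quad\text{whenever}\quad\gamma_{r_\rho(x)}(z)=\lambda_\rho(x).$$
\item If $x_c$ has colour $c$ for each $c\in[m]$, then the frame $(U_{x_c})$ is joined to $\Lambda[\ell]$ by a path of length $O(\log\ell)$ and excess at most $\varepsilon$. The implied constant is independent of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be small in terms of $h,k,\varepsilon$. We use five consecutive registers, called layers $0,\dots,4$, and write $z_0,\dots,z_4$ for the strings of $z$ on them. Their lengths are powers of two $\ell_0<\ell_1<\ell_2<\ell_3$ and $\ell_4=\ell_0$. Each of the first four is large in terms of the earlier layers and of the matrices used on its own layer.

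Put $X_0=X$. On layer $p\le3$, each $y\in X_p$ will receive a set $U^p_y\subseteq H_{\ell_p}$ of size at most $(1+\eta)2^{\ell_p}$. We then put $X_{p+1}=\{(y,u):y\in X_p,\ u\in U_y^p\}$. An \emph{extension} of an $h$-set $\rho\subseteq X_p$ is a set $\rho'=\{(y,u_y):y\in\rho\}\subseteq X_{p+1}$. Put $s(\rho)=0$ for rainbow $\rho\subseteq X_0$. Define the \emph{value} $v\in H_{\ell_p}$ and the carry $s(\rho')$ of an extension by
$$s(\rho)+\sum_{y\in\rho}u_y=v+g^{\ell_p}s(\rho').$$

\emph{Layer 0.} For $x$ of colour $c$ put $U^0_x=\Lambda_c[\ell_0]$. Let $\mathcal R$ be the family of all extensions of rainbow sets. This layer will absorb the incoming carry.

\emph{Layer 1.} A linear frame indexed by $X_1\sqcup[m]$ gives anchored sets $V_y$ $(y\in X_1)$ with $V_\rho=H_{\ell_1}$ for all $\rho\in\mathcal R$. For each $\rho$, fix a representation of every element. Put $U_y^1=V_y+a_y$, where the $a_y$ are independent and uniform in $H_{\ell_1}$, and write $a_\rho=\sum_{y\in\rho}a_y$. Translating the fixed representation of $z_1-s(\rho)-a_\rho$ gives an extension $\rho(z_1)$ with value $z_1$.

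For $\rho\ne\sigma$, the elements $a_\rho$ and $a_\sigma$ are independent and uniform. A given element of $V_y$ occurs in at most $(2\cdot2^{\ell_1})^{h-1}$ of the fixed representations for $\rho$. So $\rho(z_1)$ and $\sigma(z_1)$ meet with probability $O(2^{-\ell_1})$. We can therefore fix the $a_y$ so that, for all but a proportion $\eta$ of the $z_1$, the family
$$\mathcal C(z_1)=\{\rho(z_1):\rho\in\mathcal R\}$$
consists of pairwise disjoint sets. We keep only these $z_1$.

\emph{Layer 2.} Apply Lemma \ref{lem:thin} to $X_2$, with a parameter $\eta'$ that is small in terms of $\eta$, $\ell_1$ and $|X_2|$. Call the resulting sets $V_y$, fix representations, and again put $U_y^2=V_y+a_y$ with independent uniform $a_y$.

Let $\tau$ belong to one of the families $\mathcal C(z_1)$. Call a tuple $(v_y)\in\prod_{y\in\tau}V_y$ \emph{bad} if there are $z_1',z_2'$ such that $\tau$ is contained in the union of $\mathcal C(z_1')$ without being a member of it, and
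\begin{equation}\label{eq:bad}
z_2'\in s(\sigma)+a_\sigma+\sum_{y\in\sigma\cap\tau}v_y+V_{\sigma\setminus\tau}
\quad\text{for all }\sigma\in\mathcal C(z_1')\text{ meeting }\tau.
\end{equation}
Fix the tuple and $z_1'$. The sets $\sigma$ are disjoint, so the $a_\sigma$ are independent and uniform. If $\tau$ meets exactly two of them, the two sets $\sigma\setminus\tau$ are as in Lemma \ref{lem:thin}(ii). If it meets more, any three are as in (iii). Subtracting the relations \eqref{eq:bad} eliminates $z_2'$, so in both cases a suitable $z_2'$ exists with probability at most $\eta'$. Hence we can fix the $a_y$ so that there are at most $\eta g^{\ell_2}$ bad tuples in all.

Let $Z$ be the set of kept pairs $\zeta=(z_1,z_2)$ such that, for every $\tau\in\mathcal C(z_1)$, the element $z_2-s(\tau)-a_\tau$ lies in $V_\tau$ and its fixed representation is not bad. Each bad tuple excludes at most one pair, so $Z$ has density at least $1-3\eta$. For $\zeta\in Z$ and $\rho\in\mathcal R$, these representations give an extension $\rho(\zeta)\subseteq X_3$ of $\rho(z_1)$ with value $z_2$. Let $Q_\zeta$ be the union of the disjoint sets $\rho(\zeta)$, $\rho\in\mathcal R$. We claim that
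\begin{equation}\label{eq:sep}
\zeta,\zeta'\in Z,\quad\rho(\zeta)\subseteq Q_{\zeta'}\quad\Longrightarrow\quad\zeta=\zeta'.
\end{equation}
Indeed, put $\tau=\rho(z_1)$. The set $Q_{\zeta'}$ has exactly one element above each element of the union of $\mathcal C(z_1')$. So the inclusion puts $\tau$ inside this union and gives \eqref{eq:bad}. As the tuple is not bad, $\tau\in\mathcal C(z_1')$. Then $\tau$ has value $z_1'$ and $\rho(\zeta)$ has value $z_2'$, which proves \eqref{eq:sep}.

\emph{Layer 3.} Apply Lemma \ref{lem:matrices}(b) to $X_3\sqcup[m]$. The ports are the sets $Q_\zeta$, together with all $h$-sets meeting $[m]$, the latter with arbitrary distinct roles. An element $y\in Q_\zeta$ belongs to a unique $\rho(\zeta)$. It therefore lies above an element $x$ of a definite rainbow set $\bar\rho$. Give it the role $r=r_{\bar\rho}(x)$ in $Q_\zeta$, and let the vector $o_y$ have
$$\xi_{Q_\zeta,r}(o_y)=\lambda_{\bar\rho}(x)/k.$$
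Do this for every $Q_\zeta$ containing $y$, and let the other coordinates of $o_y$ be zero.

Let $U_y^3$ and $W_y^3$ be the sets $P[\ell_3]$ for the patches with vector $o_y$, matrix $L_y$, and boxes $[0,1]^d$ and $[0,1/k]\times[0,1]^{d-1}$ respectively. Then $|W_y^3|\le(1+\eta)2^{\ell_3}/k$. An $h$-set meeting $[m]$ lies in exactly one port, so the family $(U_y^3)$ is anchored.

For $\zeta=(z_1,z_2)\in Z$ put
$$\gamma_r(z)=\big\lfloor k\,\xi_{Q_\zeta,r}(\iota(z_3))\big\rfloor,$$
reading the coordinate in $[0,1)$. By \eqref{eq:sep}, the matrix $L_{\rho(\zeta)}$ is unimodular. So $\iota(z_3)=\sum_{y\in\rho(\zeta)}(o_y+L_yv_y)$ with $v_y\in[0,1)^d$. In the notation above, the first coordinate of $v_y$ is $\xi_{Q_\zeta,r}(\iota(z_3))-\lambda_{\bar\rho}(x)/k$ modulo $1$. It is less than $1/k$ when $\gamma_r(z)=\lambda_{\bar\rho}(x)$. By Lemma \ref{lem:disc}(b), for any incoming carry we can thus represent $z_3$ with summands in the $U_y^3$, using $W_y^3$ wherever (b) requires it.

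\emph{Assembly.} Place layer 3 on $[\ell_3,2\ell_3)$. All five layers are then dyadic intervals. For $\ell\ge4\ell_3$, each of the two remaining parts of $[0,\ell)$ splits into dyadic intervals of distinct lengths, all at least $\ell_0$. On these intervals and on layer 4, give $x$ the member of its colour in the standard frame. Let $U_x$ consist of the strings that lie in these sets and whose parts on layers $0,\dots,3$ satisfy
$$u_0\in U_x^0,\quad u_1\in U^1_{(x,u_0)},\quad u_2\in U^2_{(x,u_0,u_1)},\quad u_3\in U^3_{(x,u_0,u_1,u_2)}.$$
Define $W_x$ in the same way with $W^3$ in place of $U^3$. The reciprocals of the lengths of all the registers have sum $O(1/\ell_0)$, so (a) holds with $\varepsilon/2$.

Call $z$ \emph{exceptional} if $z_0<h$, or $(z_1,z_2)\notin Z$, or $z_4$ is excluded by Lemma \ref{lem:disc}(c) for some $h$ colours of $\Lambda$. If $z$ is not exceptional, we prove (b) by adding upwards. The summands chosen on layer 0 define some $\rho'\in\mathcal R$. Since $z_0\ge h$, the carry leaving this layer is $s(\rho')$, whatever carry entered it. On layers 1 and 2 use $\rho'(\zeta)$, and on layer 3 use the representation found above. The carry leaving layer 4 depends only on $z_4$ and the colours. All later choices can be made in terms of $z$ and the colours.

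The exceptional $z$ have density at most $4\eta$, and they are defined by conditions on a number of digits independent of $\ell$. For large $\ell$, Lemma \ref{lem:cheap} writes the set of them as $E_1+\dots+E_h$ with $|E_r|\le2(4\eta)^{1/h}2^\ell$. Adjoin all the sets $E_r-s\subseteq H_\ell$, $0\le s<h$, to every $W_x$ and $U_x$. This preserves (a). For exceptional $z$, put $\gamma_r(z)=0$ and use the same representation of $z-s$ for all $\rho$. This proves (b).

For (c), stack the three anchoring frames on layers $1,2,3$ with standard frames elsewhere. This stack is adjacent to $(U_{x_c})$. Indeed, a sum involving a member of the stack covers each register in turn, and the other sums are covered by (b). Use Lemma \ref{lem:path}(a) to make the three layers standard. Then merge sibling dyadic intervals, one pair at a time, by Lemma \ref{lem:path}(b). There are $O(\log\ell)$ merges, and the excess along the way is $O(1/\ell_0)$.
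\end{proof}

\section{Passing from one scale to the next}

We treat both theorems together. In \emph{Case I} we have $h=2$ and two \emph{sorts}, with functions $F_1=F$ and $F_2(x)=\kappa_\alpha x/F(x)$, of indices $\alpha_1=\alpha$ and $\alpha_2=1-\alpha$. In \emph{Case II} there is one sort, and $F_r(x)=C_hx^{1/h}$, $\alpha_r=1/h$ for all $r\in[h]$. We use two standard facts \cite[Theorems 1.5.2 and 1.5.11]{BGT}: the convergence $F_r(ux)/F_r(x)\to u^{\alpha_r}$ is locally uniform in $u>0$, and
\begin{equation}\label{eq:karamata}
\int_{x_0}^x\alpha_rF_r(u)\frac{du}u\sim F_r(x)
\end{equation}
for a large fixed $x_0$.

Let $q(j)$ be a nondecreasing positive integer function that tends to infinity, jumps only at powers of $2$, and satisfies $q(16j)\le q(j)+1$. A quantity attached to the scale $j$ is \emph{controlled} if, for large $j$, it is at most a function of $q(j)$ that does not depend on the choice of $q(\cdot)$. We choose $q(\cdot)$ last. It grows so slowly that each of the finitely many controlled quantities below is eventually at most $\log j$. We ignore finitely many scales whenever convenient.

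For each sort $r$, divide $[g^j,g^{j+1})$ into intervals of length $g^{j-q(j)}$, called \emph{blocks} of that sort and of \emph{scale} $j$. A block $i$ has an interval $J_i$, a scale $j_i$, and a density
$$\delta_i=\alpha_rF_r(x)/x,\qquad x=\min J_i.$$
An \emph{edge} is an $h$-set of blocks whose scales lie in $[j-q(j),j]$, where $j$ is the largest of them. In Case I its two blocks must have different sorts. Put $m(q)=2(q+1)g^{q+1}$. Colouring greedily in order of scale, we give each block a colour $c(i)\le m(q(j_i))$ so that every edge is rainbow.

For a dyadic interval $I$ of digit positions, let $I^+$ be its parent, and put
$$j(I)=\sup I+2|I|,\qquad q_I=q(j(I))+1.$$
We say that $I$ is \emph{born} at scale $j(I)$ and that its \emph{life} is $[j(I),j(I^+))$. The life has length $2|I|$ or $3|I|$. The following intervals are called \emph{hosts}, and each has an \emph{era} well inside its life:
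$$\begin{array}{c|c|c}
\text{host}&\text{life}&\text{era}\\\hline
2^a[0,1)&2^a[3,6)&2^a[3.3,\,5.7]\\
2^a[2,3)&2^a[5,8)&2^a[5.3,\,7.7]
\end{array}\qquad(a=1,2,\dots).$$
At most two hosts are alive at any scale, and they are disjoint. For large $j$, some era contains $[j-q(j)-1,j]$.

Suppose that for each value of $q$ we are given \emph{data} for Lemma \ref{lem:main}. These are a set $X$ with $m(q)$ colours, an element $x_c$ of each colour, an integer $k$, and instructions; we take $\varepsilon=1/q$. A host $I$ will use the data belonging to $q_I$.

\begin{lemma}\label{lem:scaffold}
Let $p(q)\ge q$ be an increasing integer function, and let $q(\cdot)$ grow slowly enough. For each block $i$ there are an integer $e_i$ and a set $S_i\subseteq H_{e_i}$. For each large host $I$ there is a register $R_I\subseteq I$ on which Lemma \ref{lem:main} applies. They have the following properties.
\begin{enumerate}[\rm(i)]
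\item $j_i-e_i\ge2p(q(j_i)+1)$. With $w_i=\delta_ig^{e_i}/|S_i|$, the quantities $j_i-e_i$, $w_i$ and $1/w_i$ are controlled, by functions that do not depend on the data.
\item Let $\rho$ be an edge and $e_\rho=\min_{i\in\rho}e_i$. The interval $[0,e_\rho)$ splits into registers such that each $S_i$, $i\in\rho$, is the stack of sets on these registers and a set $S_i'$ on $[e_\rho,e_i)$. On each register in $[0,e_\rho)$, the $h$ sets add up to the whole group. Also
$$\prod_{i\in\rho}|S_i|/|S_i'|\le(1+o(1))g^{e_\rho}.$$
\item If the scale of some block of $\rho$ is within $q_I$ of the era of $I$, then $R_I$ is one of these registers, and each $i\in\rho$ has the set $U_{x_{c(i)}}$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell^*(q)\ge p(q+2)$ be a rapidly increasing sequence of powers of $2$, independent of the data. Partition the digit positions into dyadic intervals, called \emph{atoms}, so that the atom containing $u$ has length $\ell^*(q(u))$. The atoms are born in increasing order. Let $e(j)$ be the right end of the last atom born by scale $j$, and put $e_i=e(j_i)$. For large $j$,
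$$2\ell^*(q(j)-1)\le j-e(j)<3\ell^*(q(j)).$$
This gives the claims about $j_i-e_i$.

\emph{Case II.} Consider the dyadic intervals that are unions of atoms. Those alive at scale $j$ partition $[0,e(j))$, in the manner of a Whitney decomposition. Each of them satisfies $j-5|I|<\sup I\le j-2|I|$. So at most three have any given length. Also $\sup I>j/6$, so their lengths are at least $\ell^*(q(j)-1)$.

During its life, each $I$ runs through a path of frames with $m(q_I)$ colours, spending $2q_I$ scales on each frame. It starts with the stack of two standard frames, or with the standard frame if it is an atom. It passes through the standard frame. It ends with the first $m(q_I)$ members of the standard frame having $m(q_{I^+})$ colours, and keeps these for the rest of its life. By Lemma \ref{lem:path}, there is such a path of controlled length and excess at most $18/|I|$. If $\ell^*$ grows fast enough, it is completed in the first half of the life.

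For a large host put $R_I=I$, and insert a detour at the standard frame. Follow the path of Lemma \ref{lem:main}(c) to $(U_{x_c})$, stay there until $3q_I$ scales after the era, and return. Each journey takes $o(|I|)$ scales, because $q$ grows slowly.

Let $S_i$ be the stack of the members of colour $c(i)$ of the frames in use at scale $j_i$. Since at most three registers have any given length, $|S_i|=(1+o(1))2^{e_i}$. The same estimate holds for any part of the stack. This gives (i) and the inequality in (ii).

For an edge $\rho$, use the intervals below $e_\rho$ that are alive at its largest scale. On an interval that is alive at all its scales, the edge sees at most two consecutive frames. On an interval born between its scales, the earlier blocks use the last frames of the two children and the later blocks use the first frame of the parent. These give the same stack. So the sums cover each register, and (ii) and (iii) follow.

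\emph{Case I.} Give each atom to one of the two sorts. The owner uses all strings on it, and the other sort uses only $0$. The atom starting at $u$ goes to sort 1 exactly when sort 1 owns fewer than $\log_gF(g^u)$ of the positions below $u$. The increments of $\log_gF(g^u)$ tend to $\alpha\in(0,1)$. So the two numbers eventually differ by at most the length of an atom. The resulting sets on $[0,e_i)$ satisfy (i) and (ii).

We modify them inside each large host $I$, during its life, to obtain (iii). Each step lasts $2q_I$ scales. First, two neighbouring atoms of equal length $\ell'$ can exchange owners. With $M=g^{\ell'}$ and intervals of integers, use the successive pairs of sets
\begin{gather*}
\big([0,M),\,M[0,M)\big),\qquad\big((M-1)[0,M],\,M[0,M)\big),\\
\big((M-1)[0,M],\,[0,M)\big),\qquad\big(M[0,M),\,[0,M)\big).
\end{gather*}
Each pair covers $\Z/M^2\Z$, and each step changes only one set. So every edge sees a covering pair.

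Let $\ell$ be a controlled power of $2$, large enough for Lemma \ref{lem:main} and for what follows. The atoms in the upper half of $I$ have equal length, and a stretch of controlled length there contains at least $\ell/2$ positions of each sort. By exchanges, made one at a time, we obtain a register $R_I$ of length $\ell$ whose lower half belongs to sort 1 and whose upper half belongs to sort 2.

Put $m=m(q_I)$. Take a linear frame $L$ with $m+2$ colours and multiply it by the inverse of $(L_{m+1},L_{m+2})$. Then $L_{m+1}[\ell]$ and $L_{m+2}[\ell]$ contain the two sets now used on $R_I$. Pass to these larger sets. In the next step let each block $i$ use $L_{c(i)}[\ell]$. Then go on to $(U_{x_c})$ by Lemmas \ref{lem:path}(a) and \ref{lem:main}(c). Stay there until $3q_I$ scales after the era, and reverse all the steps. Their number is controlled, so there is time for them. At every step the sizes differ from the original ones by a factor $1+o(1)$, so (i) and (ii) persist.
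\end{proof}

\section{Proofs of Theorems \ref{thm:comp} and \ref{thm:basis}}

We first prove existence, in five steps.

\emph{Step 1: counting representations.} For an edge $\rho$, let $\Phi_\rho$ be the convolution on $\R$ of the functions $\delta_i\ind_{J_i}$, $i\in\rho$. Then
\begin{equation}\label{eq:supply}
\sum_\rho\Phi_\rho(x)\ge1-o(1).
\end{equation}
To see this, write the summands as $xu_1,\dots,xu_h$. For fixed distinct $u_r>0$ and large $x$, they lie in the blocks of an edge. By Fatou's lemma, the lower limit of the left side is at least
$$\kappa_\alpha\alpha(1-\alpha)\int_0^1u^{\alpha-1}(1-u)^{-\alpha}\,du=1$$
in Case I. In Case II, Dirichlet's integral gives $(C_h/h)^h\Gamma(1/h)^h/h!=1$.

Let $x\in[g^j,g^{j+1})$. The edges with $\Phi_\rho(x)>0$ have all their scales in $[j-q(j)-1,j]$. Their number is controlled, and so is $g^{(h-1)j}\prod_{i\in\rho}\delta_i$. Choose $p(q)$ so that $g^{-p(q)}$ times the product of these two bounds tends to zero. We use Lemma \ref{lem:scaffold} with this $p$. The data will be chosen in Steps 2 and 3, using only bounds that do not depend on them.

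Write $p=p(q(j))$, and divide $[g^j,g^{j+1})$ into \emph{cells} of length $g^{j-p}$. Fix a cell with left end $x$ and an edge with $\Phi_\rho(x)>0$. Put $e=e_\rho$ and
$$V_i=J_i\cap(S_i+g^{e_i}\Z),\qquad T_i=\{\lfloor v/g^e\rfloor:v\in V_i\}.$$
Let $\mu_\rho$ be the minimum of
$$\prod_{i\in\rho}w_i\cdot\#\Big\{(t_i)\in\prod_{i\in\rho}T_i:\ \sum_it_i=n'\Big\}$$
over the integers $n'$ with $g^en'$ in the cell.

Choose $i_1\in\rho$ with $e_{i_1}=e$. Then $T_{i_1}$ contains every integer $t$ with $g^et\in J_{i_1}$. Let $\Omega$ be the set of points $(y_i)\in\prod_{i\ne i_1}J_i$ for which $x-\sum y_i$ lies in $J_{i_1}$, at distance more than $2g^{j-p}$ from its ends. Divide the product into boxes with sides $g^{e_i}\le g^{j-2p}$. Each box meeting $\Omega$ contains $\prod|S_i'|$ points $(g^et_i)$ with $t_i\in T_i$, and each of these points extends to a solution. By Lemma \ref{lem:scaffold}(ii),
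$$(1+o(1))\mu_\rho\ge\operatorname{vol}(\Omega)\prod_{i\in\rho}\delta_i\ge\Phi_\rho(x)-O_h\Big(g^{-p}g^{(h-1)j}\prod_{i\in\rho}\delta_i\Big).$$
Hence \eqref{eq:supply} gives $\sum_\rho\mu_\rho\ge1-o(1)$ for every cell.

\emph{Step 2: sharing out the integers.} Let $k_I$ be the integer in the data of the host $I$. Let $K_i$ be the product of the $k_I$ over the one or two hosts whose eras contain $j_i$. Choose $k$ to grow so fast with $q$ that $w_iK_i\to\infty$ and that the number of edges considered for a cell is $o(k)$. Put
$$N_i=\lceil(1+\theta(j_i))w_iK_i\rceil,$$
where $\theta\le1$ decreases to zero sufficiently slowly. A \emph{numbered tuple} for $\rho$ is a family $(t_i,\nu_i)_{i\in\rho}$ with $t_i\in T_i$ and $\nu_i\in[N_i]$. For every $n'$ as above, at least $(1+\theta(j))\mu_\rho\prod K_i$ numbered tuples have $\sum t_i=n'$.

Write $\gamma^I_r(n)$ for the map $\gamma_r$ of the host $I$, evaluated at the digits of $n$ on $R_I$. For each cell, fix a host $I_0$ whose era contains $[j-q(j)-1,j]$. Call $(\gamma_r^{I_0}(n))_{r\in[h]}$ the \emph{label} of an integer $n$ in the cell. Distribute the $k_{I_0}^h$ labels among the edges, giving $\rho$ at most $(1+\theta(j))\mu_\rho k_{I_0}^h$ of them. Step 1 and the choice of $k$ and $\theta$ make this possible.

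For each edge fix a bijection $r:\rho\to[h]$. The \emph{signature} of $n$ for $\rho$ is the list of numbers $\gamma^I_{r(i)}(n)$, indexed by the pairs $(i,I)$ with $i\in\rho$ and $j_i$ in the era of $I$. It includes the label, and each label corresponds to $k_{I_0}^{-h}\prod K_i$ possible signatures. So for every $\rho$ and $n'$, we can assign the signatures whose labels were given to $\rho$ to distinct numbered tuples with sum $n'$. Since $\rho$ and $n'$ determine the cell, no numbered tuple receives two signatures.

\emph{Step 3: choosing the instructions.} Let $e_i^-$ be the least $e_\rho$ over the edges containing $i$. A \emph{piece} of the block $i$ is a triple $(i,\lfloor v/g^{e_i^-}\rfloor,\nu)$ with $v\in V_i$ and $\nu\in[N_i]$. Choosing one piece from each block of an edge determines a numbered tuple. If that tuple has a signature, we call the $h$-set of pieces \emph{signed}. The number of signed sets containing a piece is controlled, independently of $X$ and of the instructions.

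Fix a host $I$ with set $X$, and consider all blocks of the edges that have a scale in its era. We want a colour-preserving map $\phi_I$ from their pieces to $X$ with the following property. For each signed set over such an edge, the instruction of its image gives the piece of block $i$ the role $r(i)$. It also gives that piece, as its value of $\lambda$, the entry $(i,I)$ of the signature, if there is such an entry.

Let $D=D(q_I)$ bound the number of signed sets through one of these pieces. Take $X$ with $n_0$ elements of each colour, and choose the instructions independently and uniformly at random. Consider a colour $c$, at most $D$ distinct $(h-1)$-sets with distinct colours other than $c$, and a prescribed instruction for the extension of each. Every element of colour $c$ realizes all these instructions with probability at least $(h!k^h)^{-D}$, independently of the other elements. The number of such demands is polynomial in $n_0$. So for large $n_0$ we can fix the instructions so that every demand is met by more than $(hD)^2$ elements. This completes the choice of the data.

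Now define $\phi_I$ one piece at a time. Meet the demands of the signed sets that the new piece completes, and avoid the images of the pieces within distance two of it in the hypergraph of signed sets. The second rule ensures that the $(h-1)$-sets in each demand are distinct.

\emph{Step 4: the sets.} Let $A_i\subseteq J_i$ consist of the integers obtained as follows. Take $v\in V_i$ and $\nu\in[N_i]$, and let $y$ be the corresponding piece. For each host $I$ for which $\phi_I(y)$ is defined, replace the digits of $v$ on $R_I$ by any element of $W_{\phi_I(y)}$ if $j_i$ is in the era of $I$, and by any element of $U_{\phi_I(y)}$ otherwise. There are at most two such registers, and they lie below $e_i^-$. By Lemmas \ref{lem:main}(a) and \ref{lem:scaffold}(iii),
\begin{equation}\label{eq:size}
|A_i|\le(1+o(1))N_i|V_i|/K_i=(1+o(1))\delta_i|J_i|.
\end{equation}

Let $n$ lie in a cell, but not among its first $g^{j-2p+1}$ integers. Let $\rho$ be the edge that received its label. We show that $n\in\sum_{i\in\rho}A_i$.

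Add upwards through the registers of Lemma \ref{lem:scaffold}(ii), choosing summands that produce the digits of $n$. On a register $R_I$ where digits have been replaced for some $i\in\rho$, postpone the choice. This is possible because, by Lemma \ref{lem:main}(b), the outgoing carry is determined by $n$, the incoming carry and the colours. We arrive at the position $e=e_\rho$ with a carry $s<h$. Put $n'=\lfloor n/g^e\rfloor-s$. Then $g^en'$ lies in the cell.

Take the numbered tuple with sum $n'$ that bears the signature of $n$. Together with the digits already chosen, it determines a signed set of pieces. Fill in each postponed register by applying Lemma \ref{lem:main}(b) to the images of these pieces, using $x_{c(i)}$ where $\phi_I$ is not defined. By Step 3, the summand lies in $W_{\phi_I(y)}$ whenever $j_i$ is in the era of $I$. So the $h$ summands belong to the sets $A_i$, and their sum is $n$.

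\emph{Step 5: the remaining integers.} The integers omitted at scale $j$ form a set $T+[0,g^{j-2p+1})$ with $|T|\le g^{p+1}$. Since $F_1(x)\cdots F_h(x)\asymp x$, Lemma \ref{lem:cheap} writes this set as $E_1+\dots+E_h$ with $|E_r|\ll g^{-p/h}F_r(g^j)$. Add $g^{j-1}$ to the elements of $E_2,\dots,E_h$ and subtract $(h-1)g^{j-1}$ from those of $E_1$. All the elements are then at least $g^{j-1}$. Over all scales, the sets $E_r$ therefore have $o(F_r(x))$ elements up to $x$.

In Case I, let $A$ be the union of the $A_i$ of sort 1 and the sets $E_1$. Define $B$ likewise from sort 2 and the sets $E_2$. In Case II, let $A$ be the union of all these sets and an initial segment of $\N$. We obtain additive complements, or a basis of order $h$.

Finally, let $\delta_i'$ be defined like $\delta_i$, but from the desired function $F$, $G$ or $Cx^{1/h}$. The hypotheses give $\delta_i\le(1+o(1))\delta_i'$. Also $\delta_i'\to0$ and $\delta_i'|J_i|\to\infty$. By \eqref{eq:size}, we can enlarge each $A_i$ inside $J_i$ so that $|A_i|\sim\delta_i'|J_i|$. Then \eqref{eq:karamata}, applied to the desired functions, gives the required asymptotic formulas.

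\medskip
\emph{Necessity.} Suppose that $A(x)\sim F(x)$ and $B(x)\sim G(x)$. The distribution functions $A(ux)/F(x)$ and $B(ux)/G(x)$ converge to $u^\alpha$ and $u^{1-\alpha}$ on $[0,1]$. Hence
$$\sum_{n\le x}r(n)\sim F(x)G(x)\int_0^1\alpha u^{\alpha-1}(1-u)^{1-\alpha}\,du=\frac{F(x)G(x)}{\kappa_\alpha}.$$
For additive complements the left side is at least $x-O(1)$. This completes the proof of Theorem \ref{thm:comp}.

If $A(x)\le Cx^{1/h}+O(1)$, then the $n$-th element of $A$ is at least $((n-O(1))/C)^h$ for large $n$. Comparison with the volume of $\{y\in[0,\infty)^h:\sum(y_r/C)^h\le x\}$ shows that at most
$$\big(C^h\Gamma(1+1/h)^h+o(1)\big)x$$
ordered $h$-tuples from $A$ have sum at most $x$. Only $O(x^{1-1/h})$ of them have a repeated entry. For a basis we must therefore have $C^h\Gamma(1+1/h)^h\ge h!$. This proves \eqref{eq:stohr} and completes the proof of Theorem \ref{thm:basis}. It also shows that the mean number of representations is $1$ when $C=C_h$. \qed

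\begin{proof}[Proof of Corollary \ref{cor}]
If $A(x),B(x)\le C\sqrt x+O(1)$, the last count gives $\sum_{n\le x}r(n)\le(\pi C^2/4+o(1))x$. So $SX(A,B)\ge2/\sqrt\pi$. Equality follows from Theorem \ref{thm:comp} with $F(x)=G(x)=2\sqrt{x/\pi}$. For the second assertion, take $F(x)=x^\alpha$ and $G(x)=\kappa_\alpha x^{1-\alpha}$ with $\alpha$ small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BEGI} N.~Bitansky, S.~Erabelli, R.~Garg and Y.~Ishai, \emph{Shuffling is universal: statistical additive randomized encodings for all functions}, Cryptology ePrint Archive, 2025.

\bibitem{Blomer} V.~Blomer, \emph{Thin bases of order $h$}, J. Number Theory \textbf{98} (2003), 34--46.

\bibitem{Cassels} J.~W.~S.~Cassels, \emph{\"Uber Basen der nat\"urlichen Zahlenreihe}, Abh. Math. Sem. Univ. Hamburg \textbf{21} (1957), 247--257.

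\bibitem{Chen} Y.-G.~Chen, \emph{On the Erd\H os--Tur\'an conjecture}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 933--935.

\bibitem{CRV} J.~Cilleruelo, I.~Z.~Ruzsa and C.~Vinuesa, \emph{Generalized Sidon sets}, Adv. Math. \textbf{225} (2010), 2786--2807.

\bibitem{Danzer} L.~Danzer, \emph{\"Uber eine Frage von G.~Hanani aus der additiven Zahlentheorie}, J. Reine Angew. Math. \textbf{214/215} (1964), 392--394.

\bibitem{DLT} W.~van Doorn, B.~Liu and Q.~Tang, \emph{On almost perfect additive complements}, arXiv:2610.35027.

\bibitem{Erdos} P.~Erd\H os, \emph{Some unsolved problems}, Michigan Math. J. \textbf{4} (1957), 291--300.

\bibitem{ET} P.~Erd\H os and P.~Tur\'an, \emph{On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{FC} J.-H.~Fang and Y.-G.~Chen, \emph{On additive complements. III}, J. Number Theory \textbf{141} (2014), 83--91.

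\bibitem{FS} J.-H.~Fang and C.~S\'andor, \emph{On function $SX$ of additive complements}, arXiv:2210.09680.

\bibitem{FT} E.~J.~Faust and M.~Tait, \emph{Improved bounds on the postage stamp problem for large numbers of stamps}, arXiv:2507.23627.

\bibitem{HIKR} S.~Halevi, Y.~Ishai, E.~Kushilevitz and T.~Rabin, \emph{Additive randomized encodings and their applications}, Advances in Cryptology, CRYPTO 2023.

\bibitem{Hof} G.~Hofmeister, \emph{Thin bases of order two}, J. Number Theory \textbf{86} (2001), 118--132.

\bibitem{Koh} J.~Kohonen, \emph{An improved lower bound for finite additive 2-bases}, J. Number Theory \textbf{174} (2017), 518--524.

\bibitem{Nark} W.~Narkiewicz, \emph{Remarks on a conjecture of Hanani in additive number theory}, Colloq. Math. \textbf{7} (1959/60), 161--165.

\bibitem{Raikov} D.~Raikov, \emph{\"Uber die Basen der nat\"urlichen Zahlenreihe}, Mat. Sb. \textbf{2(44)} (1937), 595--597.

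\bibitem{Ru08} I.~Z.~Ruzsa, \emph{Many differences, few sums}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{51} (2008), 27--38.

\bibitem{Ru17} I.~Z.~Ruzsa, \emph{Exact additive complements}, Q. J. Math. \textbf{68} (2017), 227--235.

\bibitem{SS} A.~S\'ark\"ozy and E.~Szemer\'edi, \emph{On a problem in additive number theory}, Acta Math. Hungar. \textbf{64} (1994), 237--245.

\bibitem{Schmitt} C.~Schmitt, \emph{Uniformly thin bases of order two}, Acta Arith. \textbf{124} (2006), 17--26.

\bibitem{St37} A.~St\"ohr, \emph{Eine Basis $h$-ter Ordnung f\"ur die Menge aller nat\"urlichen Zahlen}, Math. Z. \textbf{42} (1937), 739--743.

\bibitem{St55} A.~St\"ohr, \emph{Gel\"oste und ungel\"oste Fragen \"uber Basen der nat\"urlichen Zahlenreihe. I, II}, J. Reine Angew. Math. \textbf{194} (1955), 40--65, 111--140.

\bibitem{YZ} Q.-H.~Yang and L.~Zhao, \emph{On additive complements in natural numbers}, arXiv:2609.13900.

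\end{thebibliography}
\end{document}
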